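\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\usepackage[round]{natbib}

\newcommand{\E}{\mathrm{E}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{cond}{Condition}

\title{A Short Proof of Strong Consistency of Multivariate Spectral Variance Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Spectral variance estimators measure the error in a Markov chain Monte Carlo (MCMC) average. Vats, Flegal and Jones proved that the multivariate versions are strongly consistent under two strong invariance principles and several conditions on the lag window and truncation point. We give a short, self-contained proof of their theorem. It consists of one deterministic inequality, obtained by summation by parts, and one Chernoff bound for Gaussian quadratic forms, which is applied twice. The proof needs only one of the two invariance principles and only two of the rate conditions, so it also gives a stronger result.
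\end{abstract}

\section{Introduction}
\label{sec:intro}

An average computed by Markov chain Monte Carlo (MCMC) is of little use without an estimate of its error. When several means are estimated together, that error is described by the covariance matrix in a multivariate central limit theorem (CLT). If the estimated matrix also decides when to stop the simulation, it should converge with probability 1 \citep{gw92}. Theorem 1 of \citet{vfj}, hereafter VFJ, establishes such convergence for multivariate spectral variance estimators (MSVEs). We give a new and much shorter proof of that theorem, under a subset of its hypotheses.

The earlier proofs of this kind that we know of follow the plan of \citet{dam91}, which was adapted to Markov chains by \citet{fj10} and to the multivariate setting by VFJ. The estimator is replaced by a weighted sum of overlapping batch means. This creates end effects, which must be shown to vanish both for the process and for an approximating Brownian motion. The batch means are then compared term by term. In VFJ the plan takes thirteen lemmas. It also calls on the Cs\"org\H{o}--R\'ev\'esz bounds for Brownian increments, the Koml\'os--Major--Tusn\'ady approximation, a moment inequality of \citet{whi60}, and Damerdji's univariate theorem for Brownian motion. Later work, such as \citet{av22} and \citet{vf22}, builds on the theorem of VFJ. Our proof has two lemmas and uses none of these results.

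We now state the problem formally. Let $F$ be a distribution on $\X$, let $g:\X\to\real^p$ be $F$-integrable, and put $\theta=\E_F g$. A process $\{X_t\}_{t\ge1}$, typically a Harris ergodic Markov chain with invariant distribution $F$, gives the estimate $\theta_n=n^{-1}\sum_{t=1}^n g(X_t)$. The process satisfies a \emph{strong invariance principle} (SIP) with rate $\psi$ if, with probability 1,
\[
n(\theta_n-\theta)=LB(n)+O(\psi(n)),
\]
where $L$ is a $p\times p$ matrix and $B$ is a standard Brownian motion in $\real^p$. When $\psi(n)=o(\sqrt n)$, this implies the CLT
\[
\sqrt n(\theta_n-\theta)\overset{d}{\to}\mathrm{N}_p(0,\Sigma),\qquad \Sigma=LL^T.
\]
The matrix $\Sigma$ is the object to be estimated.

Several ingredients of our argument are known. Using an SIP to reduce the problem to a Gaussian quadratic form, and measuring the window by its second differences, are both due to \citet{dam91}. Summation by parts is the standard way to express a spectral estimator through partial sums \citep{kv05}. \citet{ac11} use first and second differences of the weights to control the remainder in a martingale approximation. \citet{bim20} write the estimator with a centering projection and a Toeplitz matrix, as we do in Lemma~\ref{lem:gauss}. The tail bound in that lemma is the usual one for Gaussian quadratic forms \citep{hw71,lm00}. The step we have not seen elsewhere is Lemma~\ref{lem:perturb}. It bounds the interaction between the Brownian motion and the SIP error by a second spectral variance estimator of the same Gaussian noise. One Gaussian lemma then handles everything that is random.

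\subsection{Motivating Example}
\label{sec:example}

Take $p=1$ and the modified Bartlett window $w_n(s)=(1-|s|/b_n)_+$. Let $z(t)=g(X_t)-\theta_n$ for $1\le t\le n$, and let $z(t)=0$ for all other integers $t$. A classical identity writes the spectral variance estimator as
\[
\frac{1}{nb_n}\sum_{l\in\Z}\bigl(z(l+1)+\dots+z(l+b_n)\bigr)^2 .
\]
Because $z$ has been extended by zero, the identity is exact and there are no end effects. The SIP gives $z(t)=\sqrt{\Sigma}\,u(t)+r(t)-r(t-1)$, where $u$ is centered Gaussian white noise and $r$ has fewer than $n$ nonzero entries, each $O(\psi(n))$. The contribution of $r$ to each block sum telescopes. By the triangle inequality, deleting $r$ changes the square root of the estimator by only $O(\psi(n)/\sqrt{b_n})$. For a general window the estimator can be negative, so there is no triangle inequality. Lemma~\ref{lem:perturb} is the substitute.

\medskip

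Section~\ref{sec:results} defines the MSVE, states the results and checks the conditions for common lag windows. Section~\ref{sec:discussion} contains a discussion. The complete proof of the main theorem is in Appendices~\ref{app:bm}--\ref{app:main}.

\section{Spectral Estimators and Results}
\label{sec:results}

\subsection{Definition of MSVE}

Write $Y_t=g(X_t)-\theta$, $\bar Y_n=n^{-1}\sum_{t=1}^nY_t$ and $Z_t=Y_t-\bar Y_n$. The sample autocovariance at lag $s\in\Z$ is $\gamma_n(s)=n^{-1}\sum_t Z_tZ_{t+s}^T$, the sum being over those $t$ for which both $t$ and $t+s$ lie in $\{1,\dots,n\}$. Given a \emph{truncation point} $b_n$ and a \emph{lag window} $w_n$, the MSVE is
\[
\widehat\Sigma_S=\sum_{|s|<b_n}w_n(s)\gamma_n(s).
\]

\subsection{Strong Consistency of MSVE}

\subsubsection{Strong Invariance Principle}

Our only assumption on the process is the following. There are a $p\times p$ matrix $L$ and a positive nondecreasing function $\psi$ such that, on a sufficiently rich probability space carrying a standard $p$-dimensional Brownian motion $B$ and a finite random variable $D$, with probability 1,
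\begin{equation}
\label{eq:sip}
\Bigl\|\sum_{t=1}^nY_t-LB(n)\Bigr\|\le D\,\psi(n)\qquad\text{for all } n\ge1 .
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm, and we set $\Sigma=LL^T$. If the inequality is known only for all large $n$, then enlarging $D$ gives \eqref{eq:sip}.

\subsubsection{Strong Consistency}

Let $\Delta_2w_n(k)=w_n(k-1)-2w_n(k)+w_n(k+1)$. We impose three conditions on the positive integers $b_n$ and the windows $w_n$.

\begin{cond}
\label{cond:window}
Each $w_n:\Z\to[-1,1]$ is even, $w_n(0)=1$, and $w_n(s)=0$ whenever $|s|\ge b_n$.
\end{cond}

\begin{cond}
\label{cond:bn}
$b_nn^{-1}\log n\to0$ as $n\to\infty$.
\end{cond}

\begin{cond}
\label{cond:psi}
$\psi(n)^2\sum_{k=1}^{b_n}|\Delta_2w_n(k)|\to0$ as $n\to\infty$.
\end{cond}

\begin{thm}
\label{thm:main}
If the strong invariance principle \eqref{eq:sip} and Conditions \ref{cond:window}, \ref{cond:bn} and \ref{cond:psi} hold, then $\widehat\Sigma_S\to\Sigma$ with probability 1 as $n\to\infty$.
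\end{thm}

\begin{proof}[Outline of proof]
Polarization reduces the problem to one dimension. There the centered data equal centered Gaussian noise plus the increments of a sequence of size $O(\psi(n))$. Lemma~\ref{lem:perturb} bounds the effect of those increments by $2\sqrt{\rho_nG_n}+\rho_n$. Here $\rho_n\to0$ by Condition~\ref{cond:psi}, and $G_n$ is a spectral variance estimator of the noise with an auxiliary window. Lemma~\ref{lem:gauss}, applied to that window, shows that $G_n$ stays bounded. Applied to $w_n$, it identifies the limit. See Appendix~\ref{sec:appendix} for the details.
\end{proof}

\begin{rem}
\label{rem:compare}
Theorem~\ref{thm:main} contains Theorem 1 of VFJ. Our \eqref{eq:sip} is their SIP for $g$, and our Conditions \ref{cond:window}, \ref{cond:bn} and \ref{cond:psi} are their Conditions 1, 3(b) and 4(c). We do not need their SIP for the element-wise square $(g-\theta)^2$, their Conditions 2 and 3(a),(c),(d), or their Conditions 4(a),(b),(d),(e). In particular, we do not ask that $b_n$ and $n/b_n$ be monotone. Read literally, that requirement excludes even $b_n=\lfloor n^\nu\rfloor$, because $n/b_n$ drops whenever $b_n$ jumps.
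\end{rem}

\begin{rem}
The ordered eigenvalues of a symmetric matrix are continuous functions of its entries. Hence, under the same hypotheses, those of $\widehat\Sigma_S$ converge to those of $\Sigma$ with probability 1.
\end{rem}

To apply Theorem~\ref{thm:main} to a Markov chain, it remains only to supply \eqref{eq:sip}. A Harris ergodic chain with transition kernel $P$ is \emph{polynomially ergodic of order $\xi$} if
\[
\|P^n(x,\cdot)-F\|_{TV}\le M(x)n^{-\xi}\qquad\text{for all } x\in\X \text{ and } n\ge 1,
\]
for some $M:\X\to[0,\infty)$ with $\E_FM<\infty$.

\begin{thm}
\label{thm:markov}
Let $0<\delta\le1$ and $\epsilon>0$. Suppose that $\E_F\|g\|^{2+\delta}<\infty$ and that the chain is polynomially ergodic of order $\xi\ge(1+\epsilon)(1+2/\delta)$. Then, for every initial distribution, \eqref{eq:sip} holds with $\psi(n)=n^{1/2-\lambda}$ for some $\lambda\in(0,1/2)$. If Conditions \ref{cond:window}, \ref{cond:bn} and \ref{cond:psi} hold with this $\psi$, then $\widehat\Sigma_S\to\Sigma$ with probability 1.
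\end{thm}

\begin{proof}
See Appendix~\ref{app:markov}.
\end{proof}

\begin{rem}
The SIP in Theorem~\ref{thm:markov} is not new. VFJ also derive it from \citet{kp80}, whose theorem is the source of the restriction $\delta\le1$. The gain is that consistency now follows from $2+\delta$ moments. VFJ assume $4+\delta$ moments in order to obtain their second SIP.
\end{rem}

\subsubsection{Lag Window Conditions}

For windows obtained by rescaling a fixed function, Condition~\ref{cond:psi} is easy to check.

\begin{lemma}
\label{lem:window}
Let $w_n(s)=\kappa(s/b_n)$ satisfy Condition~\ref{cond:window}, where $\kappa$ is absolutely continuous on $\real$ and $\kappa'$ has a version of finite total variation $C$. Then Condition~\ref{cond:psi} holds if $\psi(n)^2/b_n\to0$.
\end{lemma}

\begin{proof}
We have
\[
\Delta_2w_n(k)=\int_0^{1/b_n}\Bigl[\kappa'\Bigl(x+\frac{k}{b_n}\Bigr)-\kappa'\Bigl(x+\frac{k-1}{b_n}\Bigr)\Bigr]dx .
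\]
Taking absolute values and summing over $k$ gives $\sum_k|\Delta_2w_n(k)|\le C/b_n$.
\end{proof}

\begin{rem}
Lemma~\ref{lem:window} covers the modified Bartlett, Tukey--Hanning and Parzen windows. For these, if $\psi(n)=n^{1/2-\lambda}$, then Theorem~\ref{thm:main} applies to $b_n=\lfloor n^\nu\rfloor$ for every $\nu\in(1-2\lambda,1)$.

For the modified Bartlett window, Condition 4(a) of VFJ amounts to $b_n^2/n\to0$ and their Condition 4(c) to $\psi(n)^2/b_n\to0$. Both can hold only if $\psi(n)=o(n^{1/4})$. The explicit SIP rates obtained for Markov chains by \citet{bv22} have the form $n^\beta\log n$ with $\beta\ge1/4$. They are too large for those conditions, but they satisfy ours when $2\beta<\nu<1$.
\end{rem}

\section{Discussion}
\label{sec:discussion}

Most of the hypotheses listed in Remark~\ref{rem:compare} served to control end effects or the largest increment of a Brownian motion. Neither arises here. The estimator is never replaced by batch means, and the Gaussian noise enters only through quadratic forms, so no maximum over time is needed.

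Strong consistency of spectral estimators has also been proved directly from dependence assumptions. \citet{dj00} works under mixing conditions, \citet{bhks05} under conditions on fourth-order cumulants, and \citet{gl26} under functional dependence. \citet{atc11} treats adaptive Markov chains. Those results have different hypotheses from Theorem~\ref{thm:main}, which assumes nothing about the process beyond \eqref{eq:sip}. Any improvement in the SIP rate for a class of processes therefore carries over at once to the admissible truncation points.

\appendix

\section{Strong Consistency of MSVE}
\label{sec:appendix}

In Appendices~\ref{app:bm}--\ref{app:main}, a \emph{sequence} is a finitely supported real function on $\Z$. We write $\langle x,y\rangle=\sum_tx(t)y(t)$, $\|x\|_q$ for the $\ell^q$ norm, and $(v*x)(t)=\sum_sv(t-s)x(s)$. For an even sequence $v$, define
\[
Q_n(v;x)=\frac1n\langle x,v*x\rangle=\frac1n\sum_{s,t}v(t-s)x(s)x(t).
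\]

\subsection{Brownian Motion}
\label{app:bm}

Let $U_1,U_2,\dots$ be independent $\mathrm N(0,1)$ variables, such as the increments of a standard Brownian motion. Put $u_n(t)=U_t-n^{-1}\sum_{j=1}^nU_j$ for $1\le t\le n$, and $u_n(t)=0$ otherwise.

\begin{lemma}
\label{lem:gauss}
Let $v_n$ be nonrandom even sequences with $\|v_n\|_\infty\le1$ and $\|v_n\|_1\le2b_n$. Under Condition~\ref{cond:bn}, $Q_n(v_n;u_n)-v_n(0)\to0$ with probability 1.
\end{lemma}

\begin{proof}
Put $\eta=2b_n/n$. Let $V=(v_n(t-s))_{s,t=1}^n$, let $\one$ be the vector of $n$ ones, and let $H=I_n-n^{-1}\one\one^T$. Then
\[
Q_n(v_n;u_n)=U^TKU,\qquad\text{where } K=n^{-1}HVH \text{ and } U=(U_1,\dots,U_n)^T.
\]
The matrix $V$ is symmetric, its entries lie in $[-1,1]$, and its absolute row sums are at most $n\eta$. So its operator norm is at most $n\eta$, while its squared Frobenius norm and $|\one^TV\one|$ are at most $n^2\eta$. Multiplication by the orthogonal projection $H$ increases neither norm. Hence the eigenvalues $\mu_1,\dots,\mu_n$ of $K$ and its trace satisfy
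\begin{equation}
\label{eq:eig}
\max_i|\mu_i|\le\eta,\qquad \sum_i\mu_i^2\le\eta,\qquad |\tr K-v_n(0)|=n^{-2}|\one^TV\one|\le\eta .
\end{equation}

Diagonalizing $K$ gives $U^TKU-\tr K=\sum_i\mu_i(N_i^2-1)$ with $N_1,\dots,N_n$ independent $\mathrm N(0,1)$. For $|x|\le1/4$,
\[
\log\E\,e^{x(N_1^2-1)}=-x-\tfrac12\log(1-2x)=\sum_{k\ge2}\frac{(2x)^k}{2k}\le2x^2 .
\]
Fix $0<\varepsilon\le1$ and let $\tau=\varepsilon/(4\eta)$, so that $|\tau\mu_i|\le1/4$. Markov's inequality, applied to $\exp\{\pm\tau(U^TKU-\tr K)\}$, and \eqref{eq:eig} give
\[
\Pr\bigl(|U^TKU-\tr K|>\varepsilon\bigr)\le2\exp(-\tau\varepsilon+2\tau^2\eta)=2\exp\Bigl(-\frac{\varepsilon^2n}{16\,b_n}\Bigr).
\]
By Condition~\ref{cond:bn}, this is at most $2n^{-2}$ for all large $n$. The Borel--Cantelli lemma shows that $U^TKU-\tr K\to0$ with probability 1. Finally, $\tr K-v_n(0)\to0$ by \eqref{eq:eig}.
\end{proof}

\subsection{Basic Properties of Lag Windows}
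\label{app:window}

Let $\nabla x(t)=x(t)-x(t-1)$. Both $\nabla$ and $\Delta_2$ commute with convolution, and convolution with an even sequence is self-adjoint. The triangle inequality gives $\|v*x\|_q\le\|v\|_1\|x\|_q$ for $1\le q\le\infty$. Summation by parts reads $\langle\nabla x,y\rangle=-\sum_tx(t)\nabla y(t+1)$, and it yields
\begin{equation}
\label{eq:parts}
\langle\nabla x,\nabla y\rangle=-\langle x,\Delta_2y\rangle,\qquad |\langle\nabla x,y\rangle|\le\|x\|_2\|\nabla y\|_2 .
\end{equation}

Let $w_n$ satisfy Condition~\ref{cond:window}, and put $A_n=\|\Delta_2w_n\|_1$. The sequence $\Delta_2w_n$ is even, vanishes for $|k|>b_n$, and sums to zero. Its value at $0$ is therefore $-2\sum_{k=1}^{b_n}\Delta_2w_n(k)$. It is not identically zero, since $w_n$ is not linear. Thus
\begin{equation}
\label{eq:A}
0<A_n\le4\sum_{k=1}^{b_n}|\Delta_2w_n(k)| .
\end{equation}
Define the auxiliary window
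\[
\tilde w_n=-A_n^{-1}\,w_n*\Delta_2w_n .
\]
It is even, and $\|\tilde w_n\|_q\le\|w_n\|_q$ for every $q$. In particular $\|\tilde w_n\|_\infty\le1$ and $\|\tilde w_n\|_1\le2b_n$, so Lemma~\ref{lem:gauss} applies to both $w_n$ and $\tilde w_n$.

\begin{lemma}
\label{lem:perturb}
Let $x$ and $r$ be sequences and put $\rho=A_n\|r\|_2^2/n$. Then $Q_n(\tilde w_n;x)\ge0$ and
\[
|Q_n(w_n;x+\nabla r)-Q_n(w_n;x)|\le2\sqrt{\rho\,Q_n(\tilde w_n;x)}+\rho .
\]
\end{lemma}

\begin{proof}
Write $w=w_n$. Since $w$ is even,
\[
nQ_n(w;x+\nabla r)-nQ_n(w;x)=2\langle\nabla r,w*x\rangle+\langle\nabla r,\nabla(w*r)\rangle .
\]
By \eqref{eq:parts}, the last term satisfies
\[
|\langle\nabla r,\nabla(w*r)\rangle|=|\langle r,(\Delta_2w)*r\rangle|\le A_n\|r\|_2^2=n\rho .
\]
Again by \eqref{eq:parts},
\[
\|\nabla(w*x)\|_2^2=-\langle w*x,(\Delta_2w)*x\rangle=-\langle x,w*(\Delta_2w)*x\rangle=nA_nQ_n(\tilde w_n;x).
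\]
Hence $Q_n(\tilde w_n;x)\ge0$, and
\[
|\langle\nabla r,w*x\rangle|\le\|r\|_2\|\nabla(w*x)\|_2=n\sqrt{\rho\,Q_n(\tilde w_n;x)}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

By Condition~\ref{cond:window}, $\widehat\Sigma_S=n^{-1}\sum_{s,t=1}^nw_n(t-s)Z_sZ_t^T$, which is symmetric. By polarization, it is enough to prove that $a^T\widehat\Sigma_Sa\to a^T\Sigma a$ with probability 1 for each fixed unit vector $a\in\real^p$. Let $z_n(t)=a^TZ_t$ for $1\le t\le n$, and $z_n(t)=0$ otherwise. Then $a^T\widehat\Sigma_Sa=Q_n(w_n;z_n)$.

Put $\sigma^2=a^T\Sigma a$, with $\sigma\ge0$. We can write $a^TL\{B(t)-B(t-1)\}=\sigma U_t$, where the $U_t$ are independent $\mathrm N(0,1)$. (If $\sigma=0$, use the increments of the first coordinate of $B$.) For $t\ge0$, let
\[
e(t)=a^T\Bigl(\sum_{j=1}^tY_j-LB(t)\Bigr),
\]
so that $e(0)=0$ and $a^TY_t=\sigma U_t+e(t)-e(t-1)$. Define $r_n(t)=e(t)-(t/n)e(n)$ for $0\le t\le n$, and $r_n(t)=0$ otherwise. Subtracting sample means gives
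\[
z_n=\sigma u_n+\nabla r_n
\]
on $\{1,\dots,n\}$. Since $r_n(0)=r_n(n)=0$, both sides vanish elsewhere, so the identity holds on all of $\Z$.

By \eqref{eq:sip} and the monotonicity of $\psi$, we have $|r_n(t)|\le2D\psi(n)$. So \eqref{eq:A} and Condition~\ref{cond:psi} give, with probability 1,
\[
\rho_n:=A_n\|r_n\|_2^2/n\le4D^2\psi(n)^2A_n\to0 .
\]
Lemma~\ref{lem:perturb}, with $x=\sigma u_n$ and $r=r_n$, yields
\[
\bigl|a^T\widehat\Sigma_Sa-\sigma^2Q_n(w_n;u_n)\bigr|\le2\sigma\sqrt{\rho_n\,Q_n(\tilde w_n;u_n)}+\rho_n .
\]
By Lemma~\ref{lem:gauss}, with probability 1, $Q_n(w_n;u_n)\to1$ and $\limsup_nQ_n(\tilde w_n;u_n)\le1$. Therefore $a^T\widehat\Sigma_Sa\to\sigma^2$ with probability 1. \qed

\subsection{Proof of Theorem~\ref{thm:markov}}
\label{app:markov}

We quote two results. Neither was used for Theorem~\ref{thm:main}.

\begin{enumerate}[(i)]
\item \citep{kp80} Let $\{Y_t\}$ be a centered stationary process in $\real^p$ with $\E\|Y_1\|^{2+\delta}<\infty$, where $0<\delta\le1$. Suppose its strong mixing coefficients are $O(n^{-(1+\epsilon)(1+2/\delta)})$ for some $\epsilon>0$. Then \eqref{eq:sip} holds with $\psi(n)=n^{1/2-\lambda}$ for some $\lambda\in(0,1/2)$.
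\item \citep{gol79} Let $\{Y_t\}$ and $\{Y'_t\}$ be processes in $\real^p$. Suppose the total variation distance between the laws of $\{Y_{n+t}\}_{t\ge1}$ and $\{Y'_{n+t}\}_{t\ge1}$ tends to $0$ as $n\to\infty$. Then the processes can be coupled so that, with probability 1, $Y_t=Y_t'$ for all large $t$.
\end{enumerate}

Let $\{X'_t\}$ be the stationary version of the chain and put $Y'_t=g(X'_t)-\theta$. The strong mixing coefficients of $\{Y'_t\}$ are at most $(\E_FM)n^{-\xi}$ \citep{jon04}, so (i) gives \eqref{eq:sip} for $\{Y'_t\}$. For any initial distribution, the law of $X_n$ converges to $F$ in total variation, by dominated convergence. By the Markov property, (ii) applies to $\{Y_t\}$ and $\{Y_t'\}$. Add $B$ to this coupling by drawing it from its conditional law given $\{Y'_t\}$. The partial sums of $\{Y_t\}$ and $\{Y_t'\}$ differ by an amount that is bounded in $n$, and this can be absorbed into $D$. Thus \eqref{eq:sip} holds for $\{Y_t\}$, and Theorem~\ref{thm:main} completes the proof. \qed

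\end{document}
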